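\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\Tmix}{\mathrm{PERF}_{|p|=\alpha,\xi}}
\newcommand{\Teq}{\mathrm{PERF}_{|p|=0,|\xi|=\alpha}}
\newcommand{\Ttr}{\mathrm{TPERF}_{p,\xi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that tilting is a bi-interpretation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rideau-Kikuchi, Scanlon and Simon
that tilting and untilting form a quantifier-free bi-interpretation in
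continuous logic. It rests on a polynomial formula for divisibility in an
untilt.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. A complete non-archimedean field of residue
characteristic $p$, with ring of integers $\cO$, is perfectoid if its norm is
not discrete and every element of $\cO/(p)$ is a $p$-th power. Its tilt is the
fraction field of
\[
\cO^\flat=\varprojlim_{x\mapsto x^p}\cO/(p),
\]
and is complete and perfect of characteristic $p$. A perfectoid field of
characteristic zero is not determined by its tilt. The missing datum is a Witt
vector $\xi=[\varpi]-pb$, from which one recovers $\cO$ as
$\W(\cO^\flat)/(\xi)$; see \cite{FF,Ked15}, and \cite{Sch} for the extension of
tilting to perfectoid spaces.

Model theorists have examined this correspondence from several sides. In
discrete logic, Kartas \cite{Kar} uses it to transfer decidability, and Jahnke
and Kartas \cite{JK} compare a field with its tilt through an ultrapower. In
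continuous logic, Rideau-Kikuchi, Scanlon and Simon \cite[Theorem~4.11]{RSS}
show that, once $\xi$ is named, tilting and untilting are a quantifier-free
bi-interpretation. Their proof analyzes the tilt by way of truncated valuation
rings. For the untilt it proves a normal form, and then computes the
divisibility predicate by a separate recursion, which splits into cases and
divides by $\varpi$.

We reprove their theorem, for the same theories and the same maps, from one
operator. Write a Witt vector as $x=[x_0]+px'$ and put
\[
\rho(x)=b[x_0]+[\varpi]x'.
\]
Then $\rho(x)\equiv bx$ modulo $\xi$, and $\rho$ commutes with multiplication by
Teichm\"uller lifts. It follows in a few lines that, in the untilt, $x$ agrees
modulo $p^{n+1}$ with a unit times the Teichm\"uller lift of the zeroth
coordinate of $\rho^n(x)$. The $p^n$-th power of that coordinate is a
polynomial in the coordinates of $x$ and $\xi$. This one observation shows that
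the untilt is a valuation ring, identifies the kernel of Fontaine's map
$\theta$, and gives a quantifier-free formula for the norm and for divisibility.
A short lemma then builds the pseudometrics needed for both interpretations. The
proof uses no truncated valuations, no recursion by cases and no extension
theorem for pseudometrics. We quote only textbook properties of Witt vectors.

Up to the unit $b$, the operator $\rho$ is the step in Kedlaya's division
algorithm \cite[Lemma~5.5]{Ked13}, \cite[Lemma~1.4.7]{Ked15}, and the use of
normal forms to invert tilting follows \cite[\S1.4]{Ked15} and \cite{RSS}.
Kedlaya runs the algorithm until a test on the norms of the coordinates
succeeds. Our point is that one can drop the test and run it for a fixed number
of steps, which turns its output into a term. The maps $\sharp$ and $\theta$ are
Fontaine's \cite{Fon}, and the arguments in Lemma~\ref{lem:fontaine} and
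Proposition~\ref{prop:tilt} are the usual ones, included to keep the proof
complete. Treating the quotients $\cO/(p^n)$ one at a time is familiar in
discrete logic; see \cite{Kar} and the work of Jahnke, Ketelsen and Vermeulen
\cite{JKV}, who interpret them in an expansion of $\cO/(p)$.

Section~\ref{sec:logic} fixes the notion of interpretation.
Section~\ref{sec:mvr} gives a criterion for interpreting a valuation ring and
introduces the two theories. The theorem is proved in Section~\ref{sec:main}.
Section~\ref{sec:trunc}, on which nothing earlier depends, adds the third theory
considered in \cite{RSS}, that of the rings $\cO/(p)$.

\section{Continuous logic}\label{sec:logic}

We use $[0,1]$-valued continuous logic \cite{BBHU}. Tuples of variables may be
countable, and a uniform limit of quantifier-free formulas counts as a
quantifier-free formula.

\begin{defn}\label{def:interp}
A \emph{quantifier-free interpretation} of a theory $T'$ in a theory $T$ assigns
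to each $M\models T$ a set $X\subseteq M^x$, a model $M'$ of $T'$ and a
surjection $I\colon X\to M'$, subject to the following conditions. The formulas
and terms in them must not depend on $M$.
\begin{enumerate}
\item The pullback of the metric of $M'$ extends to a pseudometric $\partial$ on
all of $M^x$. Both $\partial(x,y)$ and $\partial(x,X)$ are quantifier-free
formulas, and $X$ is the zero set of the latter.
\item The pullback of each relation symbol is the restriction of a
quantifier-free formula which depends only on the $\partial$-classes of its
arguments.
\item Each function symbol and each constant is induced by a tuple of terms.
\end{enumerate}
Two such interpretations, in opposite directions, form a \emph{quantifier-free
bi-interpretation} if for every model $M$ of either theory there is an
isomorphism $M''\to M$ which, on representatives, is a uniform limit of terms
independent of $M$.
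\end{defn}

This is the notion of \cite[\S2.2]{RSS}, which builds on \cite{BK}, made slightly
more demanding. There, uniform limits of terms are allowed in (3), and the
isomorphisms need only be definable.

\section{Metric valuation rings}\label{sec:mvr}

Fix $\alpha\in(0,1)$. A \emph{metric valuation ring} is a valuation ring $K$
which is complete for a multiplicative norm $|\cdot|\colon K\to[0,1]$. These are
the models of the theory $\mathrm{MVF}$ of \cite{RSS}. The valuation may have
higher rank, so an element of norm $1$ need not be a unit. The ultrametric
inequality follows from multiplicativity, since one of $x,y$ divides $x+y$. If
$0<|\pi|<1$, then every non-zero element divides a power of $\pi$, and the norm
topology is the $\pi$-adic one.

Let $\D(x,y)$ be the distance from $y$ to the ideal $(x)$. It is $0$ if $x\mid y$
and $|y|$ otherwise; in particular $|y|=\D(0,y)$. For $\pi\neq0$ put
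\[
\D_\pi(x,y)=\min\{\D(x,y),\D(\pi,y)\}.
\]
This is the distance from $y$ to $(x,\pi)$. It depends only on the ideals
$(x,\pi)$ and $(y,\pi)$, so it is defined on $K/(\pi)$, where $\D_\pi(0,x-y)$ is
the quotient metric. Its non-zero values are at least $|\pi|$. As $x^p\mid y^p$
is equivalent to $x\mid y$, we have
\begin{equation}\label{eq:power}
\D_{\pi^p}(x^p,y^p)=\D_\pi(x,y)^p .
\end{equation}

We regard $K$ as a structure in the language of rings with the predicate $\D$,
and possibly with further constants.

\begin{lem}\label{lem:levels}
Suppose that to each model $M$ of a theory $T$ are attached a metric valuation
ring $K$, non-zero elements $\pi_0\mid\pi_1\mid\cdots$ of $K$ with
$|\pi_n|\le\alpha^{n+1}$, subsets $X_0\supseteq X_1\supseteq\cdots$ of $M^x$, and
compatible maps $I_n\colon X_n\to K/(\pi_n)$ whose limit
$I\colon X=\bigcap_nX_n\to K$ is surjective. Assume that, uniformly in $M$,
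\begin{enumerate}
\item the characteristic function $\chi_n$ of $X_n$ is a quantifier-free formula,
and on $X_n^2$ so are $\D_{\pi_n}(I_nx,I_ny)$ and $\D_{\pi_n}(0,I_nx-I_ny)$;
\item the ring operations and constants of $K$ are induced by tuples of terms.
\end{enumerate}
Then $I$ is a quantifier-free interpretation.
\end{lem}

\begin{proof}
In $K$ we have $\D=\sup_n\min\{\alpha^n,\D_{\pi_n}\}$. Indeed $\D_{\pi_n}\le\D$,
and if $\D(u,v)>0$ and $n$ is least with $\pi_n\nmid v$, then
$\D_{\pi_n}(u,v)=|v|\le\alpha^n$.

Extend $\D_{\pi_n}(I_nx,I_ny)$ by zero to a formula $e_n$. Extend
$\D_{\pi_n}(0,I_nx-I_ny)$ to a pseudometric $d_n$ on $M^x$ by treating the
complement of $X_n$ as a single point, at distance $1$ from all others. Then
\[
\partial=\sup_n\min\{\alpha^n,d_n\}\qquad\text{and}\qquad
E=\sup_n\min\{\alpha^n,e_n\}
\]
are quantifier-free, $\partial$ is a pseudometric, and $E$ depends only on
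$\partial$-classes. On $X$ they are the pullbacks of the metric and of $\D$.

Finally, suppose $m$ is least with $x\notin X_m$. Then $\partial(x,y)\ge\alpha^m$
for all $y\in X$. Equality holds if $m=0$, and otherwise whenever
$I_{m-1}y=I_{m-1}x$. So $\partial(x,X)=\sup_n\alpha^n(1-\chi_n(x))$.
\end{proof}

\begin{defn}\label{def:theories}
Let $\LL$ be the language of rings with $\D$ and constants $\varpi_i,b_{j,i}$ for
$i,j\ge0$. Consider the metric valuation rings in which
\[
\varpi_{i+1}^p=\varpi_i,\qquad b_{j,i+1}^p=b_{j,i},\qquad|\varpi_0|=\alpha,
\qquad b_{0,0}\text{ is a unit}.
\]
The models of $\Teq$ are those which are perfect of characteristic $p$. The
models of $\Tmix$ are those in which $|p|=\alpha$, every element is a $p$-th
power modulo $p$, and
\begin{equation}\label{eq:axiom}
\varpi_0=p\sum_{j\ge0}b_{j,0}\,p^j .
\end{equation}
\end{defn}

In both theories the norms of the $\varpi_i^m$ are dense in $[0,1]$, and in the
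second $(\varpi_0)=(p)$. In \cite{RSS} the second theory is described by a
condition on the kernel of $\theta$. Remark~\ref{rem:kernel} checks that the
models are the same.

\section{The bi-interpretation}\label{sec:main}

We recall the following from \cite[Chapter~II, \S\S5--6]{Ser}. For any ring $R$,
the ring $\W(R)$ has underlying set $R^\Nn$, and the $j$-th coordinate of a sum,
difference or product is a universal integer polynomial in the coordinates of
index at most $j$. The maps $w_n(x)=\sum_{j\le n}p^jx_j^{p^{n-j}}$ are ring
morphisms $\W(R)\to R$, and $[c]=(c,0,0,\dots)$ is multiplicative in $c$. If $R$
is perfect of characteristic $p$, then $\W(R)$ is $p$-torsion free and
$p$-adically complete, $x\mapsto x_0$ identifies $\W(R)/(p)$ with $R$, and
$x=\sum_j[x_j^{1/p^j}]p^j$. In that case $x$ is a unit if and only if $x_0$ is,
and
\[
x=[x_0]+px',\qquad\text{where } x'=(x_1^{1/p},x_2^{1/p},\dots).
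\]
For us, complete includes separated.

\subsection{The tilt}

Let $M$ be a $p$-adically complete ring in which every element is a $p$-th power
modulo $p$. Put $\Omega(M)=\{x\in M^\Nn:x_{n+1}^p=x_n\text{ for all }n\}$ and
$M^\flat=\Omega(M/(p))$. With coordinatewise operations $M^\flat$ is a perfect
ring of characteristic $p$, in which the $p$-th root is the shift.

\begin{lem}\label{lem:fontaine}
\begin{enumerate}
\item Reduction modulo $p$ is a multiplicative bijection $\Omega(M)\to M^\flat$.
We identify the two sets, and write $x^\sharp\in M$ for the zeroth coordinate.
\item The map $\theta\colon\W(M^\flat)\to M$,
$\sum_j[c_j]p^j\mapsto\sum_jc_j^\sharp p^j$, is a surjective ring morphism. If
$z_{j,n}\in M$ is congruent modulo $p$ to the $n$-th coordinate of $z_j$, then
\[
\theta(z)\equiv w_n(z_{0,n},\dots,z_{n,n})\pmod{p^{n+1}}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We use that $a\equiv a'\bmod p$ implies $a^{p^k}\equiv a'^{p^k}\bmod p^{k+1}$.
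\begin{enumerate}
\item Given $x\in M^\flat$, choose lifts $\tilde x_n\in M$. The limits
$\lim_k\tilde x_{n+k}^{p^k}$ exist, do not depend on the choice, and form a point
of $\Omega(M)$ above $x$. If the lifts already form a point of $\Omega(M)$, we
get that point back.
\item Modulo $p^{n+1}$, the value of $w_n$ depends only on its arguments modulo
$p$. So $w_n$ induces a ring morphism $\W(M/(p))\to M/(p^{n+1})$. Compose it with
the morphism $\W(M^\flat)\to\W(M/(p))$ induced by the $n$-th coordinate. Using
the lifts $(z_j^{1/p^n})^\sharp$, we see that the composite is $\theta$ modulo
$p^{n+1}$. Hence $\theta$ is a ring morphism. Every element of $M$ is congruent
modulo $p$ to some $c^\sharp$, so $\theta$ is onto by successive approximation.
\qedhere
\end{enumerate}
\end{proof}

Now let $M\models\Tmix$. On $M^\flat$ put $|x|=|x^\sharp|$, and interpret
$\varpi_i$ and $b_{j,i}$ as the sequences $(\varpi_{i+n})_n$ and
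$(b_{j,i+n})_n$. In characteristic $p$ we abbreviate the constant $\varpi_0$ to
$\varpi$.

\begin{prop}\label{prop:tilt}
We have $M^\flat\models\Teq$. The map $x\mapsto x_n\bmod p$ induces an
isomorphism $M^\flat/(\varpi^{p^n})\to M/(p)$, and
\begin{equation}\label{eq:tilt}
\D_{\varpi^{p^n}}(x,y)=\D_p(x_n,y_n)^{p^n}.
\end{equation}
\end{prop}

\begin{proof}
Work in $\Omega(M)$. We have $x^\sharp=0$ only if $x=0$. If $x\ne0$ and
$x_0\mid y_0$, then $x_n\mid y_n$ for all $n$, and the quotients form a point of
$\Omega(M)$. So $x\mid y$ if and only if $x^\sharp\mid y^\sharp$. Therefore
$M^\flat$ is a valuation ring, $|\cdot|$ is a multiplicative norm on it, and
$\sharp$ preserves $\D$. Since $(\varpi^\sharp)=(p)$, equation~\eqref{eq:tilt}
follows from \eqref{eq:power}. Taking $x=0$ in it shows that the surjection
$y\mapsto y_n\bmod p$ has kernel $(\varpi^{p^n})$. Hence
$M^\flat=\varprojlim_nM^\flat/(\varpi^{p^n})$ is complete. The axioms on the
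constants are inherited from $M$.
\end{proof}

\subsection{The untilt}

Let $N\models\Teq$ and $\W=\W(N)$. Put $b=\sum_j[b_{j,0}]p^j$, which is a unit,
and $\xi=[\varpi]-pb$. For $x\in\W$ define
\[
\rho(x)=b[x_0]+[\varpi]x'=bx+\xi x',
\]
and let $\tau_n(x)\in N$ be the zeroth coordinate of the iterate $\rho^n(x)$.

\begin{lem}\label{lem:key}
Let $n\ge0$ and $x\in\W$.
\begin{enumerate}
\item Either $\rho^n(x)\in[\varpi^n]\W$ or $\rho^n(x)\in[\tau_n(x)]\W^\times$.
\item We have $\tau_n(x)^{p^n}=P_n(x)$, where $P_n$ is an $\LL$-term in
$x_0,\dots,x_n$ which does not depend on $N$.
\end{enumerate}
\end{lem}

\begin{proof}
\begin{enumerate}
\item Let $y\in\W$. If $\varpi\mid y_0$, then $\rho(y)\in[\varpi]\W$. If not, then
$\varpi=y_0e$ with $e$ a non-unit, and
$\rho(y)=[y_0](b+[e]y')\in[y_0]\W^\times$. In particular $\rho$ sends units to
units. Moreover $\rho([c]y)=[c]\rho(y)$ for all $c\in N$. By induction,
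$\rho^n(x)$ is therefore in $[\varpi^n]\W$ or of the form $[c]u$ with $u$ a unit.
In the second case $\tau_n(x)=cu_0$, and $u_0$ is a unit.
\item The $j$-th coordinate of $\rho(y)$ is an integer polynomial in the
constants and in $y_0,y_1^{1/p},\dots,y_{j+1}^{1/p}$. Frobenius commutes with
integer polynomials. So, by induction, the $p^n$-th power of the $j$-th
coordinate of $\rho^n(x)$ is a term in $x_0,\dots,x_{j+n}$.\qedhere
\end{enumerate}
\end{proof}

For instance, $P_0(x)=x_0$ and $P_1(x)=(b_{0,0}x_0)^p+\varpi^px_1$.

Let $N_\xi=\W/(\xi)$. In this ring $[\varpi]=pb$ and $\rho^n(x)=b^nx$, and the
zeroth coordinate identifies $N_\xi/(p)$ with $N/(\varpi)$.

\begin{prop}\label{prop:untilt}
\begin{enumerate}
\item Every element of $N_\xi$ has the form $[c]u$ with $c\in N$ and $u$ a unit,
and $[c]\mid[d]$ in $N_\xi$ if and only if $c\mid d$ in $N$.
\item With the norm $|[c]u|=|c|$ and the constants $[\varpi_i]$, $[b_{j,i}]$, the
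ring $N_\xi$ is a model of $\Tmix$.
\item For $x,y\in\W$, with the left side computed in $N_\xi$ and the right side in
$N$,
\begin{equation}\label{eq:untilt}
\D_{p^{n+1}}(x,y)=\D_{\varpi^{(n+1)p^n}}\bigl(P_n(x),P_n(y)\bigr)^{1/p^n}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
\begin{enumerate}
\item The ring $\W$ is $p$-torsion free, and $\xi$ is non-zero in the domain
$\W/(p)$. So $\xi y\in p^n\W$ implies $y\in p^n\W$. This has two consequences.
First, $\xi\W$ is closed, so $N_\xi$ is $p$-adically complete. Second,
$p^n\notin\xi\W$, because $\xi$ is not a unit. A non-zero $c\in N$ divides a power
of $\varpi$, so $[c]\ne0$ in $N_\xi$.

A non-zero $x\in N_\xi$ lies outside some $(p^n)=([\varpi^n])$, and so has the form
$[c]u$ by Lemma~\ref{lem:key}(1). It follows that $N_\xi$ is a valuation ring. If
$c\nmid d$, then $c=de$ with $d\neq0$ and $e$ a non-unit. Then $[e]$ is a non-unit
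in $N_\xi/(p)=N/(\varpi)$, hence in $N_\xi$, and so $[c]\nmid[d]$.
\item By (1) the norm is well defined and multiplicative, and
$|p|=|\varpi|=\alpha$. We have just seen that $N_\xi$ is complete. Frobenius is
onto on $N/(\varpi)$, and \eqref{eq:axiom} is the equation $\xi=0$.
\item If $\rho^n(x)=[\varpi^n]z$, then $\rho^n(x)=[\tau_n(x)]+p[\varpi^n]z'$. So in
both cases of Lemma~\ref{lem:key}(1) we have
$(x,p^{n+1})=([\tau_n(x)],p^{n+1})$ in $N_\xi$, and likewise for $y$. Since
$[\cdot]$ preserves $\D$, this gives
$\D_{p^{n+1}}(x,y)=\D_{\varpi^{n+1}}(\tau_n(x),\tau_n(y))$. Now apply
\eqref{eq:power} and Lemma~\ref{lem:key}(2).\qedhere
\end{enumerate}
\end{proof}

\subsection{The theorem}

\begin{thm}[Rideau-Kikuchi, Scanlon and Simon]\label{thm:main}
Let $M\models\Tmix$ and $N\models\Teq$. Then $M^\flat\models\Teq$ and
$N_\xi\models\Tmix$, and the following hold.
\begin{enumerate}
\item The identification $\Omega(M)\to M^\flat$ gives a quantifier-free
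interpretation of $M^\flat$ in $M$.
\item The quotient map $\W(N)\to N_\xi$ is a quantifier-free interpretation of
$N_\xi$ in $N$.
\item These form a quantifier-free bi-interpretation between the two theories.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion is in Propositions~\ref{prop:tilt} and~\ref{prop:untilt}.
\begin{enumerate}
\item Apply Lemma~\ref{lem:levels} with $\pi_n=\varpi^{p^n}$,
\[
X_n=\{x\in M^\Nn:x_{i+1}^p\equiv x_i\bmod p\text{ for all }i<n\},
\]
and $I_n(x)=x_n\bmod p$, viewed in $M^\flat/(\pi_n)$. The characteristic function
of $X_n$ is quantifier-free, because $\min\{1,\D(p,z)/\alpha\}$ is $0$ if
$p\mid z$ and $1$ otherwise. The other two formulas come from \eqref{eq:tilt}.
The ring operations are coordinatewise, and the constants are sequences of
constants. Each fiber of $I$ contains exactly one point of $\Omega(M)$, so the
interpretable set $X/\partial$ is $\Omega(M)$ with the metric of the tilt.
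\item Apply Lemma~\ref{lem:levels} with $\pi_n=p^{n+1}$, $X_n=N^\Nn$ and $I_n$ the
quotient map. The ring operations are the Witt polynomials, the constants are
tuples such as $(\varpi_i,0,0,\dots)$, and the two formulas come from
\eqref{eq:untilt}.
\item By \eqref{eq:axiom} we have $\theta(\xi)=0$, so $\theta$ induces a surjective
ring morphism $(M^\flat)_\xi\to M$, which respects the constants. It sends $[c]u$
to $c^\sharp$ times a unit. It is therefore an isometry, and so an isomorphism. By
Lemma~\ref{lem:fontaine}(2) it is the uniform limit of the terms
$w_n(z_{0,n},\dots,z_{n,n})$.

In the other direction, define $f\colon N\to(N_\xi)^\flat$ by
$f(c)=([c^{1/p^n}])_n$. It respects the constants and the norm. Modulo $p$ it
reads $c\mapsto(c^{1/p^n}\bmod\varpi)_n$. The $p^n$-th power identifies
$N/(\varpi)$ with $N/(\varpi^{p^n})$, and this turns $f$ into the canonical
isomorphism $N\to\varprojlim_nN/(\varpi^{p^n})$. If a sequence of Witt vectors
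$x^{(n)}$ represents $f(c)$, then $c\equiv(x^{(n)}_0)^{p^n}\bmod\varpi^{p^n}$. So
$f^{-1}$ is also a uniform limit of terms.\qedhere
\end{enumerate}
\end{proof}

\begin{rem}\label{rem:kernel}
In \cite{RSS}, a model of $\Tmix$ is a metric valuation ring $M$ with $|p|=\alpha$,
non-discrete norm and surjective Frobenius on $M/(p)$, together with sequences
$\varpi,b_j\in\Omega(M)$ such that $\xi=[\varpi]-p\sum_j[b_j]p^j$ generates
$\ker\theta$. Our models have this property, by the proof of (3).

Conversely, $\theta(\xi)=0$ is \eqref{eq:axiom}, so we need only see that $b_{0,0}$
is a unit. Write $p=st$ with $|s|,|t|<1$, and choose $c,d\in M^\flat$ with
$c^\sharp\equiv s$ and $d^\sharp\equiv t$ modulo $p$. Then $(cd)^\sharp=pu$ for a
unit $u$, say $u=\theta(\beta)$. Thus $\xi$ divides $[cd]-p\beta$, and reducing
modulo $p$ gives $\varpi\mid cd$. So $\varpi^\sharp$ divides $p$, and
\eqref{eq:axiom} shows that $b_{0,0}$ is a unit. The pair $(cd,\beta)$ also shows
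that constants as in Definition~\ref{def:theories} exist in every perfectoid field
with $|p|=\alpha$.
\end{rem}

\section{Truncated rings}\label{sec:trunc}

The same two formulas give the remaining bi-interpretations of \cite[\S4]{RSS}.
The discrete theory $\Ttr$ is in the language of rings with divisibility and the
constants $\varpi_i,b_{j,i}$. Its models are the rings $R$ of characteristic $p$
in which divisibility is total, Frobenius is onto with kernel $(\varpi_1)\neq0$,
$b_{0,0}$ is a unit, $\varpi_{i+1}^p=\varpi_i$ and $b_{j,i+1}^p=b_{j,i}$. In
particular $\varpi_0=0$. Give $R^\flat=\Omega(R)$ its constants as before.

\begin{lem}\label{lem:trunc}
If $R\models\Ttr$, then $R^\flat\models\Teq$ for a unique norm, and $x\mapsto x_n$
induces an isomorphism $R^\flat/(\varpi^{p^n})\to R$.
\end{lem}

\begin{proof}
The kernel $J_n$ of the surjection $x\mapsto x_n$ is the image of $J_0$ under the
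$n$-th power of Frobenius. If $x\in J_0$, then $\varpi_1\mid x_1$. Hence
$J_0=(\varpi)+J_1$, and so $J_n=(\varpi^{p^n})+J_{n+1}$. Every element of $J_0$ can
thus be written $\varpi\sum_n\varpi^{p^n-1}a_n$, the series converging in
$R^\flat=\varprojlim_nR^\flat/J_n$. So $J_n=(\varpi^{p^n})$, and $R^\flat$ is
$\varpi$-adically complete.

To compare non-zero $x,y\in R^\flat$, take $p$-power roots of both until neither
is divisible by $\varpi^{1/p}$. Since divisibility in $R$ is total,
$\varpi^{1/p}\in(x,\varpi)$. So $x$ divides some
$\varpi^{1/p}(1-\varpi^{1-1/p}a)$, whose second factor is a unit. Thus $(x)$
contains $\varpi$, as does $(y)$, and these ideals are comparable because their
images in $R$ are. Being reduced, $R^\flat$ is a valuation ring. Its unique
multiplicative norm with values in $[0,1]$ and $|\varpi|=\alpha$ is
$|x|=\inf\{\alpha^r:r\in\Zz[1/p],\ r\geq0,\ \varpi^r\mid x\}$.
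\end{proof}

\begin{cor}
Reduction modulo $\varpi_0$ is a quantifier-free interpretation of $\Ttr$ in
$\Teq$ and in $\Tmix$. It forms a quantifier-free bi-interpretation with
$R\mapsto R^\flat$ in the first case, and with $R\mapsto(R^\flat)_\xi$ in the
second.
\end{cor}

\begin{proof}
The quotient is a model of $\Ttr$, since $\varpi_0\mid x^p$ is equivalent to
$\varpi_1\mid x$. Its discrete metric is $\min\{1,\D_{\varpi_0}(0,x-y)/\alpha\}$,
and its divisibility predicate is $\min\{1,\D_{\varpi_0}(x,y)/\alpha\}$.

Let $R\models\Ttr$. For integers $1\le q\le p^k$, the function
$\D_{\varpi^q}(x,y)$ on $R^\flat$ is a quantifier-free formula in $x_k,y_k$.
Indeed, it is $0$ if $x_k\mid y_k$ or $\varpi_k^q\mid y_k$. Otherwise it is $|y|$,
which is determined to any given precision by finitely many conditions
$\varpi^{m/p^i}\mid y$ with $m/p^i\le q$, that is, $\varpi_{k+i}^m\mid y_k$. So
the proof of Theorem~\ref{thm:main}(1) interprets $R^\flat$ in $R$.

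For $(R^\flat)_\xi$, let $X_n$ be the set of $z\in R^{\Nn\times\Nn}$ with
$z_{j,i+1}^p=z_{j,i}$ for $j\le n$ and $i<2n$. Such a $z$ specifies the
coordinates of index at most $n$ of a Witt vector over $R^\flat$, modulo
$\varpi^{p^{2n}}$. As $(n+1)p^n\le p^{2n}$ and $P_n(0)=0$,
equation~\eqref{eq:untilt} shows that the class $I_n(z)$ of this vector in
$(R^\flat)_\xi/(p^{n+1})$ is well defined. With the previous paragraph, it also
gives the two formulas of Lemma~\ref{lem:levels}. The operations are the Witt
polynomials, applied for each $i$ separately, so that lemma applies.

Finally, the isomorphisms $R^\flat/(\varpi)\to R$ and $(R^\flat)_\xi/(p)\to R$ are
the terms $x_0$ and $z_{0,0}$. The isomorphisms $(N/(\varpi))^\flat\to N$ and
$((M/(p))^\flat)_\xi\to M$ are $\lim_nx_n^{p^n}$ and $\theta$, as in the proof of
Theorem~\ref{thm:main}(3).
\end{proof}

\end{document}
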